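\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fI}{\mathfrak I}

\begin{document}

\title[Short proofs on extinction probabilities]{Comparing, locating and counting extinction probability vectors: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Galton--Watson process with countably many types, let $\bm q(A)$ be the vector of probabilities of extinction in a set $A$ of types. Bertacchi, Braunsteins, Hautphenne and Zucca located these vectors among the fixed points of the generating function, characterised when $q_x(A)<q_x(B)$ for some type $x$, and counted the distinct vectors generated by a family of sets. We give short, self-contained proofs of their four theorems under the original hypotheses. The comparison theorem follows from one inequality for finite products, applied at a first visit time. The fixed point theorem follows from Jensen's inequality, and the counting theorems from a description by down-sets. We use no martingale convergence, no embedded process and no extinction--explosion dichotomy.
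\end{abstract}

\maketitle

\section{Introduction}

In a \emph{multitype Galton--Watson branching process} (MGWBP), individuals reproduce independently, with laws that depend on their types. When there are infinitely many types, the population may live forever and yet abandon a given set of them, so each set has its own extinction probability.

Let $\X$ be the finite or countably infinite set of types. Write $\bm Z_n=(Z_{n,x})_{x\in\X}$ for the type counts in generation $n$, and $Z_n(A):=\sum_{x\in A}Z_{n,x}$. \emph{Survival in $A$} is the event $\cS(A)$ that $Z_n(A)>0$ for infinitely many $n$, and \emph{extinction in $A$} is its complement $\cE(A)$. With $\PP_x$ the law of the process started from one individual of type $x$, set
\[
q_x(A):=\PP_x(\cE(A)),\qquad
\tilde q_x:=\PP_x\Big(\bigcap_{A\text{ finite}}\cE(A)\Big).
\]

Bertacchi, Braunsteins, Hautphenne and Zucca \cite{BBHZ} answered three questions about the vectors $\bm q(A)$:
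\begin{itemize}
\item[\emph{(i)}] How large can a fixed point of the generating function $\bm G$ be, compared with these vectors? (Section~\ref{sec:fixed})
\item[\emph{(ii)}] How can two of the vectors be told apart? (Section~\ref{sec:comp})
\item[\emph{(iii)}] How many of them does a family of sets generate? (Section~\ref{sec:count})
\end{itemize}
Their answers are Theorems 1--4 below, numbered as in the first arXiv version of \cite{BBHZ}. The central one is the comparison theorem, Theorem~\ref{th:comp}, which we use in proving the other three. The results are theirs, and our contribution lies in the proofs. The earlier work discussed next is cited for credit only, since no proof below relies on it.

\medskip
\paragraph{Question \emph{(i)}}
The smallest fixed point is $\bm q(\X)$ \cite{Moy}. For irreducible non-singular processes, $\tilde{\bm q}$ dominates every fixed point other than $\bm 1$. This was shown for lower Hessenberg processes in \cite{BH} and in general in \cite{BBHZ}. The latter proof freezes the individuals of one type and builds an embedded, possibly defective, Galton--Watson process. It takes the extinction probability of that process from \cite{Zuc}, and needs the process to be non-singular, so that it dies out or explodes. For branching Markov processes, Maillard and Tough \cite[Theorem 4.17]{MT} obtain a related result by bounding a martingale limit on the event of local survival.

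We avoid studying the growth of the population. If $\bm s\le\bm G(\bm s)$ with strict inequality at a type $y$, then every visit to $y$ costs a fixed factor, and $\bm s\le\bm q(\{y\})$ follows at once. Raising $\bm s$ to a power slightly larger than $1$ creates the strict inequality. Passing to a strict subsolution is a familiar device in comparison principles. The submartingale $\bm s^{\bm Z_n}$ is classical (see \cite{BZ24}), and exponential weights on the number of visits to a set are used in \cite{Hut}.

\medskip
\paragraph{Question \emph{(ii)}}
Parts of Theorem~\ref{th:comp} go back to \cite[Theorem 3.3]{BZ14} and \cite[Theorem 2.4]{BZ20}. The proof in \cite{BBHZ} imports the second of these results. It then identifies the almost sure limits of the martingales $\bm q(A)^{\bm Z_n}$ and $\bm q(B)^{\bm Z_n}$, and compares them through an exponential bound and a union bound. The later papers \cite{BCZ,BZ26} quote the theorem, and we know of no shorter proof.

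We replace all these steps by a single estimate, \eqref{eq:key}. Suppose that every individual is at least $c$ times as likely to have its progeny visit $B$ as to have it survive in $A$. Then the same holds for every finite population, with the same $c$. Since a first visit to $B$ is unlikely to happen late, survival in $A$ forces a visit. The first step is a form of the convexity of generating functions along monotone segments (compare \cite[Lemma 5.1]{BZ14}). The second is in the spirit of the classical arguments on uniformly accessible sets for Markov chains \cite[Chapter 9]{MeT}.

\medskip
\paragraph{Question \emph{(iii)}}
In \cite{BBHZ} the vectors are indexed by equivalence classes of sets of indices, which are analysed in a series of lemmas. We keep the decomposition found there, but work throughout with the largest member of each class, which is a down-set. The counting then takes a few lines of elementary order theory.

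\medskip
Section~\ref{sec:prelim} fixes the notation, Sections~\ref{sec:fixed}--\ref{sec:count} contain the statements, and Section~\ref{sec:proofs} contains the proofs. Inequalities between vectors are componentwise, $0^0=1$, and $\inf\emptyset=\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
Every individual has finitely many children, so every generation is finite. For $\bm s\in[0,1]^\X$ and a finite population $\bm z$, let $\bm s^{\bm z}:=\prod_y s_y^{z_y}$. The generating function is $G_x(\bm s):=\EE_x[\bm s^{\bm Z_1}]$.

Call $w$ a \emph{possible child} of $y$ if $\PP_y(Z_{1,w}>0)>0$. Write $x\to y$ if $y$ can be reached from $x$ in zero or more steps from a type to a possible child. The \emph{class} of $x$ is $\{y: x\to y\text{ and }y\to x\}$. The process is \emph{irreducible} if there is only one class. It is \emph{non-singular} if every class $C$ contains a type $y$ with $\PP_y(Z_1(C)=1)<1$.

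Let $\cN(B)$ be the event that $Z_n(B)=0$ for all $n\ge0$, and put $q^{(0)}_x(B):=\PP_x(\cN(B))$. Finally, let
\[
\widehat S^{(B)}:=\{\bm s\in[0,1]^\X:\ s_y=0\text{ for }y\in B,\ \ s_y=G_y(\bm s)\text{ for }y\notin B\}.
\]

\subsection{The branching property}
Let $\F_n$ be the history up to generation $n$. Given $\F_n$, the finitely many individuals of generation $n$ start independent copies of the process. Hence
\begin{align}
\EE_x[\bm s^{\bm Z_{n+1}}\mid\F_n]&=\bm G(\bm s)^{\bm Z_n},\label{eq:b1}\\
\PP_x(\cS(A)\mid\F_n)&=1-\bm q(A)^{\bm Z_n},\label{eq:b2}\\
\PP_x(Z_\ell(B)>0\text{ for some }\ell\ge n\mid\F_n)&=1-\bm q^{(0)}(B)^{\bm Z_n}.\label{eq:b3}
\end{align}

\section{An upper bound on fixed points}\label{sec:fixed}

\begin{theorem}\label{th:fixed}
Consider a non-singular MGWBP, and let $\bm s\in[0,1]^\X$ satisfy $\bm s\le\bm G(\bm s)$.
\begin{enumerate}[(i)]
\item If $s_x<1$, then $\bm s\le\bm q(\{x\})$. In particular, $s_x\le q_x(\{x\})$.
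\item If $s_x<1$ and $y\to x$, then $s_y\le q_y(\{y\})$.
\item For an irreducible process, either $\bm s=\bm 1$ or $\bm s\le\tilde{\bm q}$.
\end{enumerate}
\end{theorem}

Part \emph{(i)} is stated in \cite{BBHZ} for the coordinate $x$ only. Our proof gives all coordinates at once, and the other two parts then follow quickly.

\section{When does survival in $A$ force survival in $B$?}\label{sec:comp}

\begin{theorem}\label{th:comp}
Let $A,B\subseteq\X$. In an arbitrary MGWBP, conditions (i)--(vi) are equivalent:
\begin{enumerate}[(i)]
\item $q_x(A)<q_x(B)$ for some $x$;
\item $q_x(A\setminus B)<q_x(B)$ for some $x$;
\item $q_x(A)<q^{(0)}_x(B)$ for some $x$;
\item $\PP_x(\cS(A)\cap\cN(B))>0$ for some $x$;
\item $\PP_x(\cS(A)\cap\cE(B))>0$ for some $x$;
\item $\displaystyle\inf_{x:\,q_x(A)<1}\frac{1-q_x(B)}{1-q_x(A)}=0$.
\end{enumerate}
When $A=\X$, they are also equivalent to
\begin{enumerate}[(i)]\setcounter{enumi}{6}
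\item $\widehat S^{(B)}$ is not a singleton.
\end{enumerate}
\end{theorem}

Write $A\Rightarrow B$ if $\PP_x(\cS(A)\cap\cE(B))=0$ for every $x$, and $A\nRightarrow B$ otherwise. Write $A\Leftrightarrow B$ if $A\Rightarrow B$ and $B\Rightarrow A$. The relation $\Rightarrow$ is transitive, and it holds whenever $A\subseteq B$.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item $A\Rightarrow B$ if and only if $\bm q(A)\ge\bm q(B)$.
\item If $x\to y$, then $\{x\}\Rightarrow\{y\}$, and so $\bm q(\{x\})\ge\bm q(\{y\})$.
\end{enumerate}
\end{corollary}

\section{The vectors generated by a family of sets}\label{sec:count}

\subsection{Regular families and down-sets}
Let $\A=\{A_i\}_{i\in K}$ be a finite or countably infinite family of subsets of $\X$, and put $A_I:=\bigcup_{i\in I}A_i$ for $I\subseteq K$. Let $\Sigma(\A)$ be the $\sigma$-algebra on $A_K$ generated by $\A$, and let $\Ext(\A):=\{\bm q(A):A\in\Sigma(\A)\}$.

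\begin{definition}[\cite{BBHZ}]
The family $\A$ is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(C1)] The sets $A_i$ are pairwise disjoint.
\item[(C2)] $\bm q(A_i)\ne\bm 1$ for every $i$.
\item[(C3)] $A_i\Leftrightarrow A_j$ only if $i=j$.
\item[(C4)] For $A\in\Sigma(\A)$, if $I=\{i:A_i\Rightarrow A\}$ is non-empty, then $A_I\Rightarrow A$.
\item[(C5)] For $i\in K$, if $J=\{j:A_i\nRightarrow A_j\}$ is non-empty, then $A_i\nRightarrow A_J$.
\end{itemize}
\end{definition}

Write $i\preceq j$ when $A_i\Rightarrow A_j$. This is a preorder on $K$, and a partial order under (C3). Put
\[
I^+:=\{i\in K: i\preceq j\text{ for some }j\in I\},
\]
and let $\fD$ be the collection of \emph{down-sets}, that is, sets $D$ with $D^+=D$. As in \cite{BBHZ}, $I\sim J$ means that each element of either set lies below an element of the other. This says exactly that $I^+=J^+$. Each class therefore contains one down-set, and $|2^K/\!\sim|=|\fD|$.

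\begin{theorem}\label{th:equiv}
Let $I,J\subseteq K$.
\begin{enumerate}[(i)]
\item $A_I\Leftrightarrow A_J$ if and only if $\bm q(A_I)=\bm q(A_J)$.
\item Under (C4), $I\sim J$ implies $\bm q(A_I)=\bm q(A_J)$. If (C1) also holds, then $|\Ext(\A)|\le|\fD|$.
\item Under (C2) and (C5), $\bm q(A_I)=\bm q(A_J)$ implies $I\sim J$, and $|\Ext(\A)|\ge|\fD|$.
\end{enumerate}
\end{theorem}

\subsection{Listing and counting the vectors}
Assume (C3), and write $\max D$ for the set of maximal elements of $D$. Let $\fP$ be the collection of antichains of $K$, and $\fC$ the collection of down-sets with no maximal element. Both contain $\emptyset$. In \cite{BBHZ} their members are called \emph{primitive subsets} and \emph{representatives of pure ascending chains}, respectively. Put
\[
\fI:=\{(I,J)\in\fP\times\fC:\ I\cap J=\emptyset,\ (J\setminus I^+)^+=J\}.
\]

\begin{proposition}\label{pro}
Under (C3), the map $(I,J)\mapsto I^+\cup J$ is a bijection from $\fI$ to $\fD$.
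\end{proposition}

For a regular family, Theorem~\ref{th:equiv} then shows that the vectors $\bm q(A_{I\cup J})$, $(I,J)\in\fI$, list $\Ext(\A)$ without repetition.

\begin{theorem}\label{th:count}
Assume (C3).
\begin{enumerate}[(i)]
\item $\Ext(\A)$ is finite exactly when $K$ is finite.
\end{enumerate}
Assume also (C2) and (C5).
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item $|\Ext(\A)|\ge|\fP|$, with equality if $\A$ is regular and $\fC=\{\emptyset\}$.
\item If $\Ext(\A)$ is countably infinite, there are distinct indices with $i_1\preceq i_2\preceq\cdots$ or $i_1\succeq i_2\succeq\cdots$. The family $\{A_{i_n}\}_{n\ge1}$ satisfies (C2), (C3) and (C5), and is regular if $\A$ is.
\end{enumerate}
Assume finally that $\A$ is regular.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $\Ext(\A)$ is countably infinite exactly when $\fP$ and $\fC$ are countable and not both finite.
\item $\Ext(\A)$ is uncountable exactly when $\fP$ or $\fC$ is uncountable.
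\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

We begin with Theorem~\ref{th:comp}, which needs one elementary inequality.

\begin{lemma}\label{lem:prod}
Let $c\in[0,1]$ and $\bm u,\bm v\in[0,1]^\X$ satisfy $\bm 1-\bm v\ge c(\bm 1-\bm u)$. Then $1-\bm v^{\bm z}\ge c(1-\bm u^{\bm z})$ for every finite population $\bm z$.
\end{lemma}

\begin{proof}
List the types of the individuals of $\bm z$ as $y_1,\dots,y_r$, and put $a_i:=1-u_{y_i}$. Telescoping twice,
\begin{align*}
1-\bm v^{\bm z}\ge1-\prod_i(1-ca_i)&=\sum_i ca_i\prod_{j<i}(1-ca_j)\\
&\ge c\sum_i a_i\prod_{j<i}(1-a_j)=c(1-\bm u^{\bm z}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Consider the auxiliary condition
\begin{equation}\tag{$*$}\label{star}
\inf_{x:\,q_x(A)<1}\frac{1-q^{(0)}_x(B)}{1-q_x(A)}=0.
\end{equation}
The only substantial step is that \emph{(v)} implies \eqref{star}. Suppose that \eqref{star} fails, so that $\bm 1-\bm q^{(0)}(B)\ge c(\bm 1-\bm q(A))$ for some $c\in(0,1]$. Fix $x$ and $m\ge0$, and let $T_m:=\inf\{\ell\ge m:Z_\ell(B)>0\}$. For $n\ge m$ the event $\{T_m\ge n\}$ belongs to $\F_n$. By \eqref{eq:b3}, Lemma~\ref{lem:prod} and \eqref{eq:b2},
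\begin{equation}\label{eq:key}
\begin{aligned}
\PP_x(n\le T_m<\infty)&=\EE_x\big[1-\bm q^{(0)}(B)^{\bm Z_n};\,T_m\ge n\big]\\
&\ge c\,\EE_x\big[1-\bm q(A)^{\bm Z_n};\,T_m\ge n\big]
\ge c\,\PP_x(\cS(A),\,T_m=\infty).
\end{aligned}
\end{equation}
The left side tends to $0$ as $n\to\infty$, so the last probability is $0$. Since $\cE(B)=\bigcup_m\{T_m=\infty\}$, condition \emph{(v)} fails.

The implications
\[
(*)\Longrightarrow\emph{(vi)}\Longrightarrow\emph{(i)}\Longrightarrow\emph{(v)},
\qquad
(*)\Longrightarrow\emph{(iii)}\Longrightarrow\emph{(iv)}\Longrightarrow\emph{(v)}
\]
are immediate. The first and the last hold because $\cN(B)\subseteq\cE(B)$. Those leading to \emph{(i)} and \emph{(iii)} hold because some ratio is less than $1$. The other two hold because $\PP_x(\cS(A)\cap F)\ge\PP_x(F)-q_x(A)$ for any event $F$. Thus \eqref{star}, \emph{(i)} and \emph{(iii)}--\emph{(vi)} are equivalent. Replacing $A$ by $A\setminus B$ does not change the event in \emph{(v)} and turns \emph{(i)} into \emph{(ii)}, so \emph{(ii)} is equivalent to them too.

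For \emph{(vii)}, let $\bm s\in\widehat S^{(B)}$. Then $\bm s^{\bm Z_n}=0$ on $\{T_0=n\}$, and $\bm G(\bm s)^{\bm Z_n}=\bm s^{\bm Z_n}$ on $\{T_0>n\}$. Induction with \eqref{eq:b1} gives $s_x=\EE_x[\bm s^{\bm Z_n};\,T_0>n]$ for all $n$. This lies between $\PP_x(\bm Z_n=\bm 0,\,T_0>n)$ and $\PP_x(T_0>n)$, so in the limit
\[
\PP_x(\cE(\X)\cap\cN(B))\le s_x\le\PP_x(\cN(B)).
\]
Conditioning on the first generation shows that both bounds, as vectors indexed by $x$, belong to $\widehat S^{(B)}$. Their difference is $\PP_x(\cS(\X)\cap\cN(B))$. Hence \emph{(vii)} is equivalent to \emph{(iv)} with $A=\X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part \emph{(a)} is the equivalence of \emph{(i)} and \emph{(v)}. For \emph{(b)}, put $c:=1-q^{(0)}_x(\{y\})$, which is positive because $x\to y$. Following the progeny of a first individual of type $x$, we get, for every starting type $w$,
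\[
1-q^{(0)}_w(\{y\})\ge c\big(1-q^{(0)}_w(\{x\})\big)\ge c\big(1-q_w(\{x\})\big).
\]
So \eqref{star} fails for $A=\{x\}$ and $B=\{y\}$, and therefore so does \emph{(v)}.
\end{proof}

The next lemma is Theorem~\ref{th:fixed}\emph{(i)} in the case where there is some slack.

\begin{lemma}\label{lem:strict}
Let $\bm t\in[0,1]^\X$ satisfy $\bm t\le\bm G(\bm t)$. If $t_y\le\theta G_y(\bm t)$ for some type $y$ and some $\theta\in(0,1)$, then $\bm t\le\bm q(\{y\})$.
\end{lemma}

\begin{proof}
Put $N_n:=\sum_{\ell<n}Z_{\ell,y}$. By \eqref{eq:b1},
\[
\EE_w\big[\theta^{N_{n+1}}\bm t^{\bm Z_{n+1}}\mid\F_n\big]
=\theta^{N_n}\,\theta^{Z_{n,y}}\bm G(\bm t)^{\bm Z_n}\ge\theta^{N_n}\bm t^{\bm Z_n}.
\]
Taking expectations, $t_w\le\EE_w[\theta^{N_n}\bm t^{\bm Z_n}]\le\EE_w[\theta^{N_n}]$ for all $n$. Since $\theta^{N_n}\le1$, and $\theta^{N_n}\downarrow0$ on $\cS(\{y\})$, we obtain $t_w\le q_w(\{y\})$.
\end{proof}

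\begin{proof}[Proof of Theorem~\ref{th:fixed}]
\emph{(i)}. If $s_x=0$, apply Lemma~\ref{lem:strict} with $\bm t=\bm s$ and $y=x$. Now let $0<s_x<1$. We may raise $s_w$ to $1$ for every $w\not\to x$. This preserves $\bm s\le\bm G(\bm s)$, because the possible children of such types are again such types.

We claim that the class $C$ of $x$ contains a type $y$ with
\begin{equation}\label{eq:nonconst}
\PP_y(\bm s^{\bm Z_1}=s_y)<1.
\end{equation}
Otherwise $s_y\le s_w$ whenever $w$ is a possible child of $y\in C$, so $\bm s$ is constant on $C$. Possible children outside $C$ cannot lead back to $x$, so $\bm s$ equals $1$ there. Hence $s_x=\bm s^{\bm Z_1}=s_x^{Z_1(C)}$, that is, $Z_1(C)=1$, $\PP_y$-almost surely for every $y\in C$. This contradicts non-singularity.

For real $k>1$, put $t_w:=s_w^k$. Jensen's inequality gives
\[
G_w(\bm t)=\EE_w\big[(\bm s^{\bm Z_1})^k\big]\ge G_w(\bm s)^k\ge t_w\qquad(w\in\X).
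\]
By strict convexity, equality throughout at $w=y$ would contradict \eqref{eq:nonconst}. So $t_y<G_y(\bm t)$, and Lemma~\ref{lem:strict} and Corollary~\ref{cor}\emph{(b)} give $\bm t\le\bm q(\{y\})\le\bm q(\{x\})$. Let $k\downarrow1$.

\emph{(ii)}. By \emph{(i)} and Corollary~\ref{cor}\emph{(b)}, $\bm s\le\bm q(\{x\})\le\bm q(\{y\})$.

\emph{(iii)}. If $\bm s\ne\bm 1$, choose $x$ with $s_x<1$. By Corollary~\ref{cor}\emph{(b)}, extinction in $\{x\}$ almost surely implies extinction in every singleton, hence in every finite set. So $\bm s\le\bm q(\{x\})\le\tilde{\bm q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
\emph{(i)}. This follows from Corollary~\ref{cor}\emph{(a)}.

\emph{(ii)}. If $I\sim J$, then $A_i\Rightarrow A_J$ for every $i\in I$. Hence $A_I\Rightarrow A_J$, by (C4) or because $I$ is empty. By symmetry and \emph{(i)}, $\bm q(A_I)=\bm q(A_J)$. Under (C1), every member of $\Sigma(\A)$ has the form $A_I$, so $D\mapsto\bm q(A_D)$ maps $\fD$ onto $\Ext(\A)$.

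\emph{(iii)}. If $i\in J^+$, then $A_i\Rightarrow A_J$. If $i\notin J^+$, then $A_i\nRightarrow A_J$, by (C5) when $J\ne\emptyset$ and by (C2) when $J=\emptyset$. By Corollary~\ref{cor}\emph{(a)},
\[
J^+=\{i\in K:\bm q(A_i)\ge\bm q(A_J)\}.
\]
Thus $\bm q(A_J)$ determines $J^+$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro}]
Let $(I,J)\in\fI$ and $D:=I^+\cup J$. No element of $J$ or of $I^+\setminus I$ is maximal in $D$. Every element of $I$ is, since $I$ is an antichain and $J$ is a down-set disjoint from it. So $I=\max D$ and $J=(D\setminus I^+)^+$, and the map is injective.

Given $D\in\fD$, put $I:=\max D$, $R:=D\setminus I^+$ and $J:=R^+$. Each $r\in R$ lies strictly below some element of $D$, and that element is in $R$ because $r\notin I^+$. Hence $J\in\fC$ and $I\cap J=\emptyset$. From $R\subseteq J\subseteq D$ we get $J\setminus I^+=R$ and $D=I^+\cup J$. So $(I,J)$ belongs to $\fI$ and is mapped to $D$.
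\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
\emph{(i)}. If $K$ is finite, so is $\Sigma(\A)$. Conversely, the vectors $\bm q(A_i)$ are distinct, by (C3) and Corollary~\ref{cor}\emph{(a)}.

\emph{(ii), (iv) and (v)}. The set $\fI$ contains $\fP\times\{\emptyset\}$ and $\{\emptyset\}\times\fC$, so Proposition~\ref{pro} gives
\[
\max(|\fP|,|\fC|)\le|\fD|\le|\fP\times\fC|.
\]
By Theorem~\ref{th:equiv}, $|\Ext(\A)|\ge|\fD|$, with equality when $\A$ is regular. All three statements follow.

\emph{(iii)}. We use Ramsey's selection argument \cite{Ram}. By \emph{(i)}, $K$ is infinite. Choose $j_1\in K$. Infinitely many other indices stand in the same relation to it: above, below or incomparable. Keep only these, choose $j_2$ among them, and continue. One of the three relations is selected infinitely often, and the corresponding $j_n$ form an increasing sequence, a decreasing sequence or an infinite antichain. In the last case all subsets of the antichain belong to $\fP$, so $\Ext(\A)$ is uncountable by \emph{(ii)}, a contradiction.

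Conditions (C1)--(C3) clearly pass to any subfamily $\A'$. So does (C5), since the union in it can only shrink. The same is true of (C4) when (C1) holds, because then $\Sigma(\A')\subseteq\Sigma(\A)$.
\end{proof}

\end{document}
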